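\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}

\title{\LARGE \bf The Secrecy Capacity of the Binary Wiretap Channel\\ in the Presence of an Eavesdropping Jammer}
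\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the binary adversarial wiretap channel of type II. A jammer reads a fraction $r$ of the codeword bits, at positions of its choice, and then flips up to a fraction $p$ of all the bits. The legitimate users share no key. The best known achievable secrecy rate is $1-h(p)-r$. The best known outer bound is the secrecy capacity of the memoryless wiretap channel in which the flips and the reads are random. We show that this outer bound is achievable for all $p$ and $r$, so that the secrecy capacity is
\[
\max_{0\le x\le 1/2}\big[\,1-h(p+x-2px)-r(1-h(x))\,\big].
\]
It is positive if and only if $r<(1-2p)^2$. Our codes are semantically secure and have exponentially small maximal error probability, even if the jammer reads adaptively. The same proof gives the capacity when the jammer may flip only bits that it has read, and when it observes the codeword through an arbitrary memoryless symmetric channel. The obstacle is that the optimal code for the memoryless channel can be symmetrized. We overcome it by superposing a low-rate common message, which acts as common randomness for the confidential message. The common message is carried by a faint watermark, namely the value of a random polynomial of high degree in the codeword. Whenever the outer bound is positive, the jammer can neither read, remove nor forge this watermark.
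\end{abstract}

\section{Introduction}

An attacker who can listen to a link can often transmit into it as well, and can use what it hears to decide how to jam. A code for such a link has two tasks: it must hide the message, and it must correct errors that depend on the codeword. The basic binary model of this situation lets the attacker read $rn$ of the $n$ transmitted bits and flip $pn$ of them. In this paper we determine its secrecy capacity.

\subsection{Prior Work}

Wyner \cite{Wyner} introduced the wiretap channel, and Csisz\'ar and K\"orner \cite{CK} found the secrecy capacity of every discrete memoryless one. In the type II model of Ozarow and Wyner \cite{OW}, the eavesdropper selects the bits that it reads, and the capacity is $1-r$. Nafea and Yener \cite{NY} added random noise to the main channel. Goldfeld, Cuff and Permuter \cite{GCP} found the capacity of that model under semantic security.

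Aggarwal, Lai, Calderbank and Poor \cite{ALCP} allowed the type II eavesdropper to modify the bits that it reads, and gave achievable rates. Wang and Safavi-Naini \cite{WSN} separated the reading and writing budgets, and showed that the capacity is $1-r-p$ in the limit of large alphabets. For the binary alphabet, C.~Wang \cite{Wang} proved that the secrecy capacity $C(p,r)$ satisfies
\begin{equation}\label{eq:old}
|1-h(p)-r|^+\;\le\; C(p,r)\;\le\;\max_{0\le x\le 1/2}\big[\,1-h(p+x-2px)-r(1-h(x))\,\big].
\end{equation}
The right side is the secrecy capacity when the main channel is a binary symmetric channel (BSC) and the eavesdropper's channel is an erasure channel. The two sides differ whenever $p>0$ and $0<r<(1-2p)^2$. Ruzomberka, Nikbakht, Brinton, Love and Poor \cite{RNBLP} later attained the same lower bound with far less randomness in the code construction. To our knowledge, neither side of \eqref{eq:old} has been improved.

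The model is an arbitrarily varying channel (AVC). Ahlswede \cite{Ahlswede} showed that a short shared key is as useful on an AVC as unlimited common randomness. Without a key, the jammer may be able to \emph{symmetrize} the code by imitating a second codeword \cite{CN}. Dey, Jaggi and Langberg \cite{DJL} studied myopic jammers, which see the codeword through a noisy channel; see \cite{ZVJS} for the quadratically constrained case. For a bit-flipping jammer, the secrecy rates in \cite{DJL} are differences of two capacities, like the left side of \eqref{eq:old}. They are optimal when the jammer's observation channel is a BSC.

Our starting point is an idea of Hosseinigoki and Kosut \cite{HK}, who studied the Gaussian interference channel with jammers. In their superposition code, the common message selects the codebook of the private message. It therefore serves as common randomness, although no key is shared. A jammer that could symmetrize the private layer alone is defeated, provided that it cannot forge the common layer too.

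\subsection{Main Results}

We prove that the outer bound in \eqref{eq:old} is the capacity. Thus a jammer that coordinates its reads and flips does no more harm than independent random reads and flips. This also settles the model of \cite{ALCP} in which the bits that are read may be modified, under the criterion of vanishing error probability. We prove the result for a generalized model with noisy reads. As a consequence, we obtain the secrecy capacity against a myopic bit-flipping jammer for every memoryless symmetric observation channel. The type II outer bound is due to \cite{Wang}; our contribution is the matching inner bound.

To reach the outer bound, the encoder must add noise to its own codeword, and this noise can make the code easy to symmetrize. Following \cite{HK}, we protect the confidential message with a common message. Here the common message must meet three demands. It must be hidden from the jammer, it must be impossible to forge, and it must cost almost no rate. A short prefix cannot carry it, since the jammer can destroy any $o(n)$ bits.

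We assign to each common message a random polynomial of degree $k$ in the codeword, and bias the encoder slightly toward words on which this polynomial is large. Roughly, the flips shrink this watermark by a factor $(1-2p)^k$, while the jammer's influence on any such polynomial is of order $r^{k/2}$. For large $k$ the watermark prevails if $r<(1-2p)^2$, which is exactly the condition for a positive outer bound. Our main technical tool, Lemma~\ref{lem:forge}, is a packing lemma that makes this precise.

Several ingredients come from elsewhere. The random polynomial is the spin glass Hamiltonian studied by Derrida \cite{Derrida}, whose connection with coding goes back to Sourlas \cite{Sourlas}. Lemma~\ref{lem:forge} uses a first moment bound on tuples with prescribed overlaps, a standard device in that area. The encoder is a form of the likelihood encoder \cite{SCP}. The averaging over common messages follows the elimination technique of \cite{Ahlswede}, with a sequential Chernoff bound as in \cite[Lemma A1]{CN} and \cite{HK}.

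Section~\ref{sec:model} defines the model, and Section~\ref{sec:results} states the two bounds. Section~\ref{sec:discussion} gives consequences and numerical values. The outer and inner bounds are proved in Sections~\ref{sec:outer} and~\ref{sec:inner}, with the lemmas deferred to the appendices. Section~\ref{sec:conclusion} concludes.

\emph{Notations:} Bits take values in $\{\pm1\}$, and vectors are bold. We write $\bx\circ\bee$ for the coordinatewise product, $\one(\cdot)$ for an indicator, $|a|^+=\max\{a,0\}$, and $[N]=\{1,\ldots,N\}$. The function $\log$ has base 2, and $\ln$ is natural. With $h$ the binary entropy function, we set
\[
\mu=1-2p,\qquad \phi(s)=1-h\Big(\frac{1-s}{2}\Big),\quad -1\le s\le 1.
\]
For $\bw\in[-1,1]^n$, let $\pi_{\bw}(\bx)=2^{-n}\prod_i(1+w_ix_i)$. This is the product distribution on $\{\pm1\}^n$ with mean $\bw$.

\section{Problem Statement}\label{sec:model}

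Fix $0\le p<1/2$ and $0\le r\le 1$. A $(2^{nR},n)$ code consists of
\begin{itemize}
\item a message set $\calM$ with $|\calM|=\lceil 2^{nR}\rceil$,
\item a stochastic encoder, which maps $m\in\calM$ to a random word $\bX\in\{\pm1\}^n$, and
\item a decoder, which maps $\bY\in\{\pm1\}^n$ to an estimate $\hat M$.
\end{itemize}
The encoder's randomness is known to neither the decoder nor the jammer.

The jammer knows the code, may randomize, and has unlimited computing power. It first reads at most $rn$ entries of $\bX$, one at a time, and may choose each position on the basis of the earlier answers. Its \emph{view} $V$ consists of its own randomness, the positions and the answers. It then selects, as a function of $V$, a vector $\bE\in\{\pm1\}^n$ with at most $pn$ entries equal to $-1$. The decoder receives
\begin{equation}
\bY=\bX\circ\bE .
\end{equation}

Let $P_e^{(n)}$ be the supremum of $\Pp(\hat M\ne m)$ over all messages $m$ and all jammers. In this definition the jammer may depend on $m$. Let $L^{(n)}$ be the supremum of $I(M;V)$ over all distributions of the message $M$ and all jammers that are not given $M$. A rate $R$ is \emph{achievable} if there are $(2^{nR},n)$ codes with $P_e^{(n)}\to0$ and $L^{(n)}\to0$. The secrecy capacity $C(p,r)$ is the supremum of the achievable rates.

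\subsection{Generalized Jamming Model}

We also allow noisy reads. A \emph{probe} of reliability $\lambda\in[0,1]$ at position $i$ returns $X_i$ multiplied by an independent sign of mean $\lambda$. Fix distinct reliabilities $\lambda_1,\ldots,\lambda_d\in(0,1]$ and budgets $r_1,\ldots,r_d\ge0$ with $\sum_a r_a\le1$. The jammer may use up to $r_an$ probes of reliability $\lambda_a$. It chooses positions and reliabilities adaptively, and probes each position at most once.

We summarize the budgets by a random variable $\Lambda$, the \emph{profile}, which equals $\lambda_a$ with probability $r_a$ and is $0$ otherwise. The secrecy capacity is denoted by $C(p,\Lambda)$. The type II model is the case $d=1$, $\lambda_1=1$, $r_1=r$.

For any $[0,1]$-valued random variable $\Lambda$, define
\begin{equation}\label{eq:g}
g(s)=\phi(\mu s)-\E\,\phi(\Lambda s),\qquad G(p,\Lambda)=\max_{0\le t\le1}g(t).
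\end{equation}
In the \emph{memoryless} version of the model, the jammer has no choice of probes. Each position is probed with a reliability that is an independent copy of $\Lambda$, and the jammer learns the reliabilities and the answers. Every binary-input memoryless symmetric channel is equivalent to an observation of this form.

\begin{proposition}\label{prop:memoryless}
For every $[0,1]$-valued $\Lambda$, the secrecy capacity of the memoryless version is $G(p,\Lambda)$.
\end{proposition}

Appendix~\ref{app:memoryless} derives this from the results that follow.

\section{Main Results}\label{sec:results}

The two theorems are stated for the generalized model.

\begin{theorem}[Outer Bound]\label{thm:outer}
$C(p,\Lambda)\le G(p,\Lambda)$. This holds even if the message is uniform, the error probability is averaged over it, the probes are non-adaptive, the flips are independent of $\bX$, and only $I(M;V)=o(n)$ is required. Moreover, $G(p,\Lambda)>0$ if and only if $\E\Lambda^2<\mu^2$.
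\end{theorem}

\begin{theorem}[Inner Bound]\label{thm:inner}
Assume $\E\Lambda^2<\mu^2$, and let $0<R<G(p,\Lambda)$. There is $c>0$ such that, for all large $n$, some $(2^{nR},n)$ code has
\[
P_e^{(n)}\le 2e^{-cn},\qquad L^{(n)}\le 2ne^{-cn}.
\]
\end{theorem}

Together they give $C(p,\Lambda)=G(p,\Lambda)$ in all cases. For the type II model, substitute $t=1-2x$ in \eqref{eq:g}.

\begin{corollary}\label{cor:main}
For all $0\le p<1/2$ and $0\le r\le1$,
\begin{equation}\label{eq:capacity}
C(p,r)=\max_{0\le x\le 1/2}\big[\,1-h(p+x-2px)-r(1-h(x))\,\big],
\end{equation}
and $C(p,r)>0$ if and only if $r<(1-2p)^2$.
\end{corollary}

\section{Discussion and Numerical Results}\label{sec:discussion}

In the type II model, $g(t)=\phi(\mu t)-r\phi(t)$, and the earlier rate $1-h(p)-r$ is $g(1)$. If $p,r>0$, then $g'(t)\to-\infty$ as $t\to1$. The earlier rate is therefore strictly below capacity whenever $p,r>0$ and the capacity is positive. The supremum of the tolerable reading fractions rises from $1-h(p)$ to $(1-2p)^2$, a factor that tends to $2\ln2\approx1.39$ as $p\to1/2$. Table~\ref{tab:values} lists some values.

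\begin{table}[ht]
\centering
\caption{The earlier inner bound and the secrecy capacity, in bits per channel use.}
\label{tab:values}
\begin{tabular}{cc|cc|c}
$p$ & $r$ & $|1-h(p)-r|^+$ & $C(p,r)$ & optimal $t$\\ \hline
0.10 & 0.30 & 0.231 & 0.232 & 0.99\\
0.10 & 0.50 & 0.031 & 0.059 & 0.89\\
0.10 & 0.60 & 0 & 0.006 & 0.62\\
0.20 & 0.20 & 0.078 & 0.083 & 0.96\\
0.25 & 0.15 & 0.039 & 0.045 & 0.93\\
0.25 & 0.20 & 0 & 0.013 & 0.76
\end{tabular}
\end{table}

Suppose next that $p=r$ and that the jammer may flip only bits that it has read, as in \cite{ALCP}. The inner bound still applies. So does the outer bound: its flips are chosen independently of $\bX$, so the jammer can choose them first and then read those positions. The capacity of this model is thus $C(p,p)$, which is positive if and only if $p<1/4$. The left side of \eqref{eq:old} is positive only for $p$ below about $0.227$. In the language of robust secret sharing, $n$ players with one-bit shares can hold a secret of linear length against adaptive corruption of $pn$ players exactly when $p<1/4$. The optimal length is $(C(p,p)+o(1))n$.

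The following attack explains the need for the common message; it is not used in the proofs. The usual random wiretap code for \eqref{eq:capacity} selects a codeword $\bu$ and sends $\bX\sim\pi_{t\bu}$. Suppose that $\mu(1+t)<1$ and $\mu t<r$, and take $\mu'$ slightly larger than $\mu$. The jammer draws a second codeword $\bu'$ and treats the positions independently:
\begin{itemize}
\item with probability $\mu'$, it leaves the bit alone;
\item with probability $\mu't$, it reads the bit and forces $Y_i=u'_i$;
\item otherwise, it flips the bit with probability $1/2$.
\end{itemize}
For nearly orthogonal $\bu$ and $\bu'$, this respects both budgets with high probability. The output has distribution $\pi_{\mu't(\bu+\bu')}$, which is symmetric in the two codewords, so decoding fails. For every $p>0$, the optimal $t$ tends to $0$ as $r$ increases to $\mu^2$, and the attack then applies.

Finally, let the jammer observe through a BSC with crossover probability $q\in(p,1/2]$. Then $\Lambda=1-2q$, the optimal $t$ is $1$, and Proposition~\ref{prop:memoryless} recovers the value $h(q)-h(p)$ of \cite{DJL}. For a general symmetric observation channel, positivity is decided by the single number $\E\Lambda^2$.

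\section{Proof of Outer Bound}\label{sec:outer}

We use the reduction of \cite{Wang} to a memoryless channel, together with the converse of \cite{CK}. That converse concerns a discrete memoryless wiretap channel from $X$ to $(Y,Z)$ and a uniform message. If a rate $R$ is attained with vanishing average error probability and $I(M;Z^n)=o(n)$, then
\begin{equation}\label{eq:CK}
R\le\max_{U\to X\to(Y,Z)}\big[I(U;Y)-I(U;Z)\big].
\end{equation}
The next lemma evaluates this maximum. It is proved in Appendix~\ref{app:shape}; see \cite{OU} for related calculations.

\begin{lemma}\label{lem:shape}
Let $\Lambda$ be any $[0,1]$-valued random variable. Then $G(p,\Lambda)>0$ if and only if $\E\Lambda^2<\mu^2$. Furthermore, every $[-1,1]$-valued random variable $A$ satisfies
\[
\E\,g(A)-g(\E A)\le G(p,\Lambda).
\]
\end{lemma}

Take codes of rate $R$ that meet the weak requirements of Theorem~\ref{thm:outer}. Fix $\epsilon\in(0,1)$. Let $p'=(1-\epsilon)p$, and let $\Lambda'$ be the profile with budgets $(1-\epsilon)r_a$.

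A BSC with crossover probability $p'$ flips more than $pn$ bits with probability $o(1)$. Hence the codes have vanishing average error probability on this channel. Next, let $Z^n$ be the memoryless observation with profile $\Lambda'$. Its reliabilities are independent of $(M,\bX)$, and they respect the budgets $r_an$ with probability $1-o(1)$. Conditioned on reliabilities that respect the budgets, $Z^n$ is the view of an admissible non-adaptive jammer. Conditioned on any others, it carries at most $n$ bits of information. Therefore $I(M;Z^n)=o(n)$, and \eqref{eq:CK} applies.

Given $U$, put $A=\E[X|U]$ and $\mu'=1-2p'$. Then
\begin{align*}
I(U;Y)&=\E\,\phi(\mu'A)-\phi(\mu'\,\E A),\\
I(U;Z)&=\E\,\phi(\Lambda'A)-\E\,\phi(\Lambda'\,\E A),
\end{align*}
where $\Lambda'$ is independent of $A$. Lemma~\ref{lem:shape}, applied to $(p',\Lambda')$, gives $R\le G(p',\Lambda')$. Since $\phi$ is uniformly continuous, letting $\epsilon\to0$ yields $R\le G(p,\Lambda)$. The positivity condition is the first part of the lemma.

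\section{Proof of Inner Bound}\label{sec:inner}

Choose $t\in(0,1)$ with $g(t)>R$, and write
\[
\sigma=\sum_a r_a\lambda_a^2,\qquad I_0=\sum_a r_a\phi(\lambda_at).
\]
The proof uses only the two inequalities
\begin{equation}\label{eq:hyp}
\sigma<\mu^2,\qquad R+I_0<\phi(\mu t).
\end{equation}
In particular, it does not use $\sum_ar_a\le1$.

Choose $\eta\in(0,\mu t)$ so small that
\begin{equation}\label{eq:eta}
\rho:=\sigma+\eta<\mu^2,\qquad R+I_0+3\eta\le\phi(\mu t-\eta).
\end{equation}
Put $\beta=\eta/2$. Since $\rho<\mu^2$, we can fix an integer $k$ with
\begin{equation}\label{eq:k}
\Big(\frac{\mu^2}{\rho}\Big)^k\ge\frac{64\,(2+\ln(2d+1))}{\beta^2}.
\end{equation}
Define $\theta=\beta\mu^k/2$, $\gamma=\theta^2/8=\beta^2\mu^{2k}/32$ and $\ell=\lfloor\rho^{-k}\rfloor$. From \eqref{eq:k} and $\ell\ge\rho^{-k}/2$, we obtain
\begin{equation}\label{eq:constants}
\beta^2\rho^k\le\frac{\gamma}{4},\qquad \ell\gamma\ge2+\ln(2d+1),\qquad \gamma\le\frac{\eta^2}{128}.
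\end{equation}
None of these constants depends on $n$. The numbers of common messages, confidential messages and dummy indices are, respectively,
\[
K=\lceil e^{\gamma n/2}\rceil,\qquad N=2\lceil2^{nR}\rceil,\qquad J=\lceil2^{n(I_0+2\eta)}\rceil.
\]
Half of the $N$ confidential messages will be discarded at the end.

Let $\calW$ be the set of vectors in $\{0,\pm\lambda_1,\ldots,\pm\lambda_d\}^n$ that have at most $r_an$ entries of modulus $\lambda_a$, for each $a$. These vectors will describe the jammer's observations. The set $\calW$ is closed under changes of sign, and $|\calW|\le(2d+1)^n$. Every $\bw\in\calW$ satisfies
\begin{equation}\label{eq:W}
\|\bw\|^2\le\sigma n,\qquad \sum_i\phi(tw_i)\le nI_0.
\end{equation}

\emph{Codebook generation:} All of the following objects are drawn independently. For each common message $\kappa\in[K]$, draw a standard Gaussian vector $\bG_\kappa\in\mathbb{R}^{n^k}$. Define the polynomial
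\[
F_\kappa(\bx)=\langle\bG_\kappa,\Phi(\bx)\rangle,\qquad\text{where }\Phi(\bx)=n^{(1-k)/2}\,\bx^{\otimes k}.
\]
On $\{\pm1\}^n$, it is a centered Gaussian process with covariance
\begin{equation}\label{eq:cov}
\E\,F_\kappa(\bx)F_\kappa(\bx')=\langle\Phi(\bx),\Phi(\bx')\rangle=n\Big(\frac{\langle\bx,\bx'\rangle}{n}\Big)^k.
\end{equation}
For each $\kappa\in[K]$, $m\in[N]$ and $j\in[J]$, draw a codeword $\bU_\kappa(m,j)$ uniformly from $\{\pm1\}^n$.

\emph{Encoding:} Define the positive weights
\[
a_\kappa(\bx)=e^{\beta F_\kappa(\bx)-\beta^2n/2},\qquad b(\bx,\bu)=\prod_{i=1}^n(1+tx_iu_i).
\]
We use the formula for $b$ for all $\bx\in[-1,1]^n$, so that
\begin{equation}\label{eq:bavg}
\sum_{\bx}\pi_{\bw}(\bx)\,b(\bx,\bu)=b(\bw,\bu).
\end{equation}
To send $m$, the encoder draws a triple $(\kappa,j,\bx)\in[K]\times[J]\times\{\pm1\}^n$ with probability
\begin{equation}\label{eq:encoder}
P(\kappa,j,\bx\,|\,m)=\frac{2^{-n}\,a_\kappa(\bx)\,b(\bx,\bU_\kappa(m,j))}{KJZ_m},
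\end{equation}
where $Z_m$ is the normalizing constant. It transmits $\bx$. The factor $a_\kappa$ embeds the watermark, and the factor $b$ correlates $\bx$ with the codeword.

\emph{Decoding:} Given $\by$, the decoder finds the smallest $\hat\kappa$ with $F_{\hat\kappa}(\by)\ge\theta n$. It then outputs the unique $\hat m$ such that
\[
\langle\bU_{\hat\kappa}(\hat m,j),\by\rangle\ge(\mu t-\eta)n\quad\text{for some }j.
\]
If either step fails, it outputs an arbitrary message.

\emph{Analysis of the probability of error:} We need three lemmas, proved in Appendices~\ref{app:forge}, \ref{app:moment} and~\ref{app:tail}. Call a function $F$ on $\{\pm1\}^n$ \emph{resistant} if
\begin{equation}\label{eq:resistant}
\pi_{\bw}\big(\{\bx:F(\bx)\ge\theta n\}\big)\le e^{-\gamma n}\quad\text{for every }\bw\in\calW.
\end{equation}
The first lemma is the packing lemma. It says that knowledge of the kind available to the jammer does not suffice to forge a watermark.

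\begin{lemma}\label{lem:forge}
For all large $n$, each $F_\kappa$ is resistant with probability at least $1-2e^{-2n}$.
\end{lemma}

Fix $m\in[N]$, $\bw\in\calW$, and a vector $\bee\in\{\pm1\}^n$ with at most $pn$ entries equal to $-1$. For a triple $(\kappa,j,\bx)$, put $\by=\bx\circ\bee$ and define the events
\begin{align*}
\calE_0&=\{b(\bw,\bU_\kappa(m,j))>2^{n(I_0+\eta)}\},\\
\calE_1&=\{F_\kappa(\by)<\theta n\},\\
\calE_2&=\{\exists\,\kappa'<\kappa:\ F_{\kappa'}\text{ is resistant and }F_{\kappa'}(\by)\ge\theta n\},\\
\calE_3&=\{\langle\bU_\kappa(m,j),\by\rangle<(\mu t-\eta)n\},\\
\calE_4&=\{\exists\,m'\ne m,\ j':\ \langle\bU_\kappa(m',j'),\by\rangle\ge(\mu t-\eta)n\}.
\end{align*}
If all $K$ polynomials are resistant and none of $\calE_1,\ldots,\calE_4$ occurs, then $\by$ is decoded to $m$. The event $\calE_0$ serves only to control a second moment. Define
\begin{align}
T_\kappa(m,\bw,\bee)&=\frac1J\sum_{j,\bx}\pi_{\bw}(\bx)\,a_\kappa(\bx)\,b(\bx,\bU_\kappa(m,j))\,\one\big(\calE_0^c\cap\cdots\cap\calE_4^c\big),\label{eq:T}\\
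\bar T_\kappa(m,\bw)&=\frac1J\sum_{j,\bx}\pi_{\bw}(\bx)\,a_\kappa(\bx)\,b(\bx,\bU_\kappa(m,j))\,\one\big(\calE_0^c\big).\label{eq:Tbar}
\end{align}
Then $0\le T_\kappa\le\bar T_\kappa$. The second lemma is what keeps both messages hidden from the jammer.

\begin{lemma}\label{lem:moment}
For all $m$ and all $\bw\in\calW$, we have $\E\,\bar T_\kappa(m,\bw)^2\le D:=4e^{\gamma n/4}$.
\end{lemma}

The third lemma is a sequential form of a known lower tail bound for nonnegative variables \cite{Maurer}.

\begin{lemma}\label{lem:tail}
Let $T_1,\ldots,T_K\ge0$ be adapted to a filtration $(\calF_\kappa)$, and let $\delta\in(0,1)$. Suppose that $\E[T_\kappa|\calF_{\kappa-1}]\ge1-\delta/2$ and $\E[T_\kappa^2|\calF_{\kappa-1}]\le D$ almost surely, for every $\kappa$. Then
\[
\Pp\Big(\frac1K\sum_\kappa T_\kappa<1-\delta\Big)\le e^{-K\delta^2/(8D)}.
\]
\end{lemma}

Let $\calF_\kappa$ be generated by the polynomials and codewords of the common messages $1,\ldots,\kappa$. Then $T_\kappa$ is $\calF_\kappa$-measurable, and $\bar T_\kappa$ is independent of $\calF_{\kappa-1}$.

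We compute the conditional mean of $T_\kappa$ by a change of measure. For fixed $\bx$, the weight $a_\kappa(\bx)$ is the density of $\mathcal N(\beta\Phi(\bx),\mathbf I)$ with respect to $\mathcal N(\mathbf 0,\mathbf I)$. Likewise, $b(\bx,\cdot)$ is the density of $\pi_{t\bx}$ with respect to the uniform distribution. Therefore
\[
\E[T_\kappa|\calF_{\kappa-1}]=\frac1J\sum_j\tilde\Pp_j\big(\calE_0^c\cap\cdots\cap\calE_4^c\big),
\]
where $\tilde\Pp_j$ describes the following experiment. The polynomials with $\kappa'<\kappa$ are held fixed, and $\bx$ is drawn from $\pi_{\bw}$. Given $\bx$, we draw independently
\[
\bG_\kappa\sim\mathcal N(\beta\Phi(\bx),\mathbf I),\qquad\bU_\kappa(m,j)\sim\pi_{t\bx},
\]
and the remaining codewords of $\kappa$ uniformly. We now bound the five events under $\tilde\Pp_j$. Note that $\langle\bx,\by\rangle=\sum_ie_i\ge\mu n$.

For $\calE_0$, the codeword $\bU=\bU_\kappa(m,j)$ has marginal distribution $\pi_{t\bw}$. So $\log b(\bw,\bU)$ is a sum of $n$ independent terms with means $\phi(tw_i)$. Each term lies in an interval of length $\Delta=\log\frac{1+t}{1-t}$. By \eqref{eq:W} and Hoeffding's inequality,
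\[
\tilde\Pp_j(\calE_0)\le e^{-2\eta^2n/\Delta^2}.
\]

For $\calE_1$, condition on $\bx$. By \eqref{eq:cov}, $F_\kappa(\by)$ is Gaussian with variance $n$ and mean $\beta n(\langle\bx,\by\rangle/n)^k\ge\beta\mu^kn=2\theta n$. Hence
\[
\tilde\Pp_j(\calE_1)\le e^{-\theta^2n/2}.
\]

For $\calE_2$, the word $\by$ has distribution $\pi_{\bw\circ\bee}$, and $\bw\circ\bee\in\calW$. By \eqref{eq:resistant} and a union bound,
\[
\tilde\Pp_j(\calE_2)\le Ke^{-\gamma n}\le2e^{-\gamma n/2}.
\]

For $\calE_3$, condition on $\bx$ again. Then $\langle\bU,\by\rangle$ is a sum of $n$ independent signs, with total mean $t\langle\bx,\by\rangle\ge\mu tn$. Hoeffding's inequality gives
\[
\tilde\Pp_j(\calE_3)\le e^{-\eta^2n/2}.
\]

For $\calE_4$, the codewords involved are uniform and independent of $\by$. The Chernoff bound and \eqref{eq:eta} give
\[
\tilde\Pp_j(\calE_4)\le NJ\,2^{-n\phi(\mu t-\eta)}\le8\cdot2^{-\eta n}.
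\]

These five bounds are exponentially small, and they do not depend on $(m,\bw,\bee)$, $\kappa$, $j$ or the earlier polynomials. We may therefore fix $c\in(0,\gamma/16]$ such that, with $\delta=e^{-cn}$, their sum is at most $\delta/2$ for all large $n$. Thus $\E[T_\kappa|\calF_{\kappa-1}]\ge1-\delta/2$. Lemma~\ref{lem:moment} gives $\E[T_\kappa^2|\calF_{\kappa-1}]\le D$, and
\begin{equation}\label{eq:KD}
K\delta^2/D\ge e^{\gamma n/8}/4.
\end{equation}

We claim that, with probability tending to one, the codebook has the following three properties.
\begin{enumerate}
\item All of $F_1,\ldots,F_K$ are resistant.
\item $\frac1K\sum_\kappa T_\kappa(m,\bw,\bee)\ge1-\delta$ for all admissible $(m,\bw,\bee)$.
\item $Z_m\le1+\delta$ for at least half of the $m\in[N]$.
\end{enumerate}
The first follows from Lemma~\ref{lem:forge}, since $K\le e^n$. For the second, Lemma~\ref{lem:tail} and \eqref{eq:KD} bound the failure probability for one triple $(m,\bw,\bee)$ by $\exp(-e^{\gamma n/8}/32)$. There are at most $N(2d+1)^n2^n$ triples, so a union bound suffices. For the third, note that $\calE_0$ never occurs when $\bw=\mathbf0$. Hence
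\[
Z_m=\frac1K\sum_\kappa\bar T_\kappa(m,\mathbf0)
\]
is an average of independent variables with mean $1$ and second moment at most $D$. Chebyshev's inequality and \eqref{eq:KD} give $\Pp(Z_m>1+\delta)\le4e^{-\gamma n/8}$. Markov's inequality, applied to the number of such $m$, proves the claim.

Fix a codebook with these properties. Let $\calM$ consist of $\lceil2^{nR}\rceil$ messages with $Z_m\le1+\delta$.

Consider first a deterministic jammer. Its probing strategy is a binary decision tree, and its view is a leaf $v$, of depth $|v|$. The numbers $Q(v)=2^{-|v|}$ sum to one over the leaves. Each leaf determines an error vector $\bee(v)$. It also determines a vector $\bw(v)\in\calW$, whose $i$th entry is the reliability times the answer if position $i$ was probed, and is zero otherwise. A probe of reliability $\lambda$ at position $i$ returns $z$ with probability $(1+\lambda zx_i)/2$. Multiplying along the path to $v$, we get
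\begin{equation}\label{eq:view}
\Pp(V=v\,|\,\bX=\bx)=Q(v)\,2^n\,\pi_{\bw(v)}(\bx).
\end{equation}
Combine \eqref{eq:encoder}, \eqref{eq:T} and \eqref{eq:view} with the three properties. For every $m\in\calM$ and every leaf $v$,
\begin{equation}\label{eq:key}
\Pp(V=v,\ \hat M=m\,|\,M=m)\ \ge\ \frac{Q(v)}{KZ_m}\sum_\kappa T_\kappa\big(m,\bw(v),\bee(v)\big)\ \ge\ (1-2\delta)\,Q(v).
\end{equation}
Summing over $v$ shows that the error probability is at most $2\delta$. This holds for every pair of a message and a deterministic jammer. It therefore also holds for randomized jammers that know the message.

\emph{Analysis of the leakage:} By \eqref{eq:key}, there are distributions $Q_m$ on the leaves such that
\[
\Pp(V=v\,|\,M=m)=(1-2\delta)\,Q(v)+2\delta\,Q_m(v).
\]
The first term does not depend on $m$, and mutual information is convex in the channel. So for every distribution of $M$,
\[
I(M;V)\le2\delta\log|\calM|\le2\delta n,
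\]
where we used $R<1$. For a randomized jammer, condition on its randomness, which is independent of $M$. This completes the proof of Theorem~\ref{thm:inner}.

\section{Conclusion}\label{sec:conclusion}

We determined the secrecy capacity of the binary adversarial wiretap channel of type II for all reading and flipping budgets. It equals the secrecy capacity of the corresponding memoryless wiretap channel. The same is true for noisy reads and for every memoryless symmetric observation channel. The proof uses a common message as common randomness, and a new packing lemma shows that this message can be carried by a watermark that the jammer cannot forge. Our construction is random, and its encoder and decoder take exponential time. We have not obtained efficient codes at these rates, and we have not treated larger alphabets or jammers that both flip and erase.

\appendices

\section{Proof of Proposition~\ref{prop:memoryless}}\label{app:memoryless}

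Let $\epsilon=1/d$ for a large integer $d$. Let $\Lambda^-$ and $\Lambda^+$ be $\Lambda$ rounded down and up to multiples of $\epsilon$. An answer of reliability $\lambda'$ can be turned into one of reliability $\lambda\le\lambda'$ by multiplying it by an independent sign of mean $\lambda/\lambda'$. Hence the memoryless observation with profile $\Lambda^+$ can simulate the one with profile $\Lambda$, which in turn can simulate the one with profile $\Lambda^-$.

For the converse, a code that is secure for $\Lambda$ is secure for the discrete memoryless observation $\Lambda^-$. As in Section~\ref{sec:outer}, it is also reliable on a BSC with crossover probability $p'=(1-\epsilon)p$. Then \eqref{eq:CK} and Lemma~\ref{lem:shape} give $R\le G(p',\Lambda^-)$. This tends to $G(p,\Lambda)$ as $\epsilon\to0$, by the uniform continuity of $\phi$.

For achievability, let $0<R<G(p,\Lambda)$, and choose $t\in(0,1)$ with $g(t)>R$. Lemma~\ref{lem:shape} gives $\E\Lambda^2<\mu^2$. Set
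\[
\lambda_a=a\epsilon,\qquad r_a=\Pp(\Lambda^+=\lambda_a)+\epsilon^2,\qquad a\in[d].
\]
For small $\epsilon$, these budgets satisfy \eqref{eq:hyp}, so Section~\ref{sec:inner} provides a code for them. The reliabilities of the memoryless observation $\Lambda^+$ are independent of $(M,\bX)$. By Hoeffding's inequality, they respect the budgets except with an exponentially small probability $\delta'$. Conditioning on the reliabilities, we find that the error probability is at most $2e^{-cn}+\delta'$ and the leakage is at most $n(2e^{-cn}+\delta')$. Both vanish.

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}

On $[-1,1]$ we have $\phi(s)=\frac{1}{\ln2}\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}$. Thus
\[
g(s)=\frac1{\ln2}\sum_{j\ge1}\frac{c_j\,s^{2j}}{2j(2j-1)},\qquad c_j=\mu^{2j}(1-m_j),\qquad m_j=\E\big[(\Lambda/\mu)^{2j}\,\one(\Lambda>0)\big].
\]
The sequence $(m_j)_{j\ge0}$ is convex, since it is a mixture of geometric sequences. Also $m_0\le1$.

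If $\E\Lambda^2<\mu^2$, then $c_1>0$, and $g(t)>0$ for small $t>0$. Otherwise $m_1\ge1\ge m_0$, and convexity gives $m_j\ge1$ for all $j\ge1$. Then $g\le0=g(0)$. This proves the first statement.

By convexity, the set $\{j\ge0:m_j\le1\}$ is an interval that contains $0$. If it is infinite, then every $c_j$ is nonnegative and $g$ is convex. Otherwise let $j_0$ be its largest element. Then $c_j\ge0$ for $1\le j\le j_0$, and $c_j<0$ for $j>j_0$. It follows that
\[
(\ln2)\,s^{2-2j_0}g''(s)=\sum_{j\ge1}c_j\,s^{2(j-j_0)}
\]
is nonincreasing on $(0,1)$. In both cases, there is $s_0\in[0,1]$ such that $g$ is convex on $[0,s_0]$ and concave on $[s_0,1]$.

Since $g(0)=g'(0)=0$, the function $g$ is nondecreasing on $[0,s_0]$. Let $t^*$ maximize $g$ on $[s_0,1]$. Then $g$ is nondecreasing on $[0,t^*]$, and it is concave and nonincreasing on $[t^*,1]$. In particular, $g(t^*)=G(p,\Lambda)$. As $g$ is even, the function
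\[
\hat g(s)=g\big(\max\{|s|,t^*\}\big)
\]
is concave on $[-1,1]$ and satisfies $\hat g\ge g$. By Jensen's inequality,
\[
\E\,g(A)-g(\E A)\le\hat g(\E A)-g(\E A).
\]
If $|\E A|>t^*$, the right side is zero. If $|\E A|\le t^*$, then $g(\E A)\ge0$, and the right side is at most $g(t^*)$.

\section{Proof of Lemma~\ref{lem:forge}}\label{app:forge}

Fix $\bw\in\calW$. If $\bx$ and $\bx'$ are independent samples from $\pi_{\bw}$, then $\langle\bx,\bx'\rangle$ is a sum of $n$ independent signs, with total mean $\|\bw\|^2\in[0,\sigma n]$. Since $\rho=\sigma+\eta$, Hoeffding's inequality gives
\begin{equation}\label{eq:overlap}
\Pp\big(|\langle\bx,\bx'\rangle|>\rho n\big)\le2e^{-\eta^2n/2}.
\end{equation}

Write $F=F_\kappa$, $\mathcal A=\{\bx:F(\bx)\ge\theta n\}$ and $\alpha=\pi_{\bw}(\mathcal A)$. By \eqref{eq:constants}, $\ell\ge2$. Call a tuple $(\bx^1,\ldots,\bx^\ell)$ \emph{spread} if $|\langle\bx^i,\bx^j\rangle|\le\rho n$ for all $i\ne j$. For a given $F$, let $\Xi$ be the probability that $\ell$ independent samples from $\pi_{\bw}$ are spread and all lie in $\mathcal A$.

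We first bound $\Xi$ from below. The probability that a given pair of samples has overlap above $\rho n$ in modulus, while the other $\ell-2$ samples lie in $\mathcal A$, is at most $2e^{-\eta^2n/2}\alpha^{\ell-2}$. Therefore
\[
\Xi\ge\alpha^\ell-\ell^2e^{-\eta^2n/2}\alpha^{\ell-2}.
\]
By \eqref{eq:constants}, $2\gamma<\eta^2/2$. Hence, for all large $n$ and uniformly in $\bw$,
\begin{equation}\label{eq:Xi}
\alpha>e^{-\gamma n}\quad\Longrightarrow\quad\Xi\ge\tfrac12e^{-\ell\gamma n}.
\end{equation}

We next bound the mean of $\Xi$ over $F$. For a fixed spread tuple, \eqref{eq:cov} shows that $\sum_iF(\bx^i)$ is a centered Gaussian variable with variance at most
\[
n(\ell+\ell^2\rho^k)\le2\ell n.
\]
If the whole tuple lies in $\mathcal A$, this sum is at least $\ell\theta n$. That event has probability at most $e^{-\ell\theta^2n/4}=e^{-2\ell\gamma n}$. Averaging over tuples gives $\E\,\Xi\le e^{-2\ell\gamma n}$.

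By \eqref{eq:Xi} and Markov's inequality, $\Pp(\alpha>e^{-\gamma n})\le2e^{-\ell\gamma n}$. A union bound over $\calW$, together with \eqref{eq:constants}, shows that $F$ fails to be resistant with probability at most
\[
2(2d+1)^ne^{-\ell\gamma n}\le2e^{-2n}.
\]

\section{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

By \eqref{eq:cov},
\begin{equation}\label{eq:aa}
\E\,a_\kappa(\bx)a_\kappa(\bx')=\exp\Big(\beta^2n\big(\langle\bx,\bx'\rangle/n\big)^k\Big)\le e^{\beta^2n}.
\end{equation}
Expand the square of \eqref{eq:Tbar} as a sum over $(j,\bx)$ and $(j',\bx')$, and recall that $F_\kappa$ is independent of the codewords.

For $j\ne j'$, drop the indicators. The two factors $b$ are independent and have mean one. So these terms contribute at most
\begin{align*}
\sum_{\bx,\bx'}\pi_{\bw}(\bx)\pi_{\bw}(\bx')\exp\Big(\beta^2n\big(\langle\bx,\bx'\rangle/n\big)^k\Big)
&\le e^{\beta^2\rho^kn}+2e^{-\eta^2n/2}e^{\beta^2n}\\
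&\le e^{\gamma n/4}+2.
\end{align*}
The first inequality uses \eqref{eq:overlap}. The second uses \eqref{eq:constants} and $\beta^2=\eta^2/4$.

For $j=j'$, apply the upper bound in \eqref{eq:aa}, and then sum over $\bx$ and $\bx'$ using \eqref{eq:bavg}. With $\bU$ uniform, we have $\E\,b(\bw,\bU)=1$. So these terms contribute at most
\[
\frac{e^{\beta^2n}}{J}\,\E\Big[b(\bw,\bU)^2\,\one\big(b(\bw,\bU)\le2^{n(I_0+\eta)}\big)\Big]\le\frac{e^{\beta^2n}\,2^{n(I_0+\eta)}}{J}\le e^{\beta^2n}2^{-\eta n}\le1,
\]
because $\eta^2/4\le\eta\ln2$. The total is at most $e^{\gamma n/4}+3\le D$.

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

For $u\ge0$ we have $e^{-u}\le1-u+u^2/2$. Hence, for $s>0$,
\[
\E\big[e^{-sT_\kappa}\,\big|\,\calF_{\kappa-1}\big]\le1-s(1-\delta/2)+s^2D/2\le e^{-s(1-\delta/2)+s^2D/2}.
\]
Iterating this bound over $\kappa$ and applying Markov's inequality, we obtain
\[
\Pp\Big(\sum_\kappa T_\kappa<K(1-\delta)\Big)\le e^{sK(1-\delta)}\,\E\,e^{-s\sum_\kappa T_\kappa}\le e^{-K(s\delta-s^2D)/2}.
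\]
The choice $s=\delta/(2D)$ proves the lemma.

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{OW} L.~H. Ozarow and A.~D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Lab. Tech. J.}, vol.~63, no.~10, 1984.

\bibitem{NY} M.~Nafea and A.~Yener, ``Wiretap channel II with a noisy main channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{GCP} Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Semantic-security capacity for wiretap channels of type II,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{ALCP} V.~Aggarwal, L.~Lai, A.~R. Calderbank, and H.~V. Poor, ``Wiretap channel type II with an active eavesdropper,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

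\bibitem{WSN} P.~Wang and R.~Safavi-Naini, ``A model for adversarial wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016.

\bibitem{Wang} C.~Wang, ``On the capacity of the binary adversarial wiretap channel,'' in \emph{Proc. 54th Allerton Conf. Commun., Control, Comput.}, 2016.

\bibitem{RNBLP} E.~Ruzomberka, H.~Nikbakht, C.~G. Brinton, D.~J. Love, and H.~V. Poor, ``Derandomizing codes for the binary adversarial wiretap channel of type II,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2023.

\bibitem{Ahlswede} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~44, 1978.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, 1988.

\bibitem{DJL} B.~K. Dey, S.~Jaggi, and M.~Langberg, ``Sufficiently myopic adversaries are blind,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, 2019.

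\bibitem{ZVJS} Y.~Zhang, S.~Vatedka, S.~Jaggi, and A.~D. Sarwate, ``Quadratically constrained myopic adversarial channels,'' arXiv:1801.05951.

\bibitem{HK} F.~Hosseinigoki and O.~Kosut, ``The Gaussian interference channel in the presence of malicious jammers,'' arXiv:1712.04133, 2017.

\bibitem{Derrida} B.~Derrida, ``Random-energy model: An exactly solvable model of disordered systems,'' \emph{Phys. Rev. B}, vol.~24, 1981.

\bibitem{Sourlas} N.~Sourlas, ``Spin-glass models as error-correcting codes,'' \emph{Nature}, vol.~339, 1989.

\bibitem{SCP} E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.

\bibitem{OU} O.~Ozel and S.~Ulukus, ``Wiretap channels: Implications of the more capable condition and cyclic shift symmetry,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~4, 2013.

\bibitem{Maurer} A.~Maurer, ``A bound on the deviation probability for sums of non-negative random variables,'' \emph{J. Inequal. Pure Appl. Math.}, vol.~4, no.~1, 2003.

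\end{thebibliography}

\end{document}
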